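# The quantization problem for quasiclassical vertex algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** The quasiclassical limit of an Etingof–Kazhdan quantum vertex algebra is a vertex algebra with a classical $r$-matrix. We show that not every such pair can be quantized: Yang's $r$-matrix is obstructed on a free commutative vertex algebra with five generators. On the other hand, every classical $r$-matrix can be quantized on a finitely generated vertex algebra whose vacuum module has only scalar endomorphisms and no self-extensions. This includes all rational $C_2$-cofinite vertex operator algebras of CFT type. The quantization is a nonabelian Borcherds twist.

## 1. The problem and the results

We work over $\mathbb C$. For a vertex algebra $(V,Y,\mathbf 1,T)$, write
$$Y(z)(a\otimes b)=Y(a,z)b=\sum a_{(n)}b\,z^{-n-1}.$$
As in [EK5], no conformal vector is assumed. Put $K=\mathbb C((z))$, $z_{ij}=z_i-z_j$ and $\mathcal O_n=\mathbb C[[z_1,\dots,z_n]][z_{ij}^{-1}]$. An expression $f(w+x)$ is expanded in powers of its second summand. If no argument is shown, $s_{ij}$ means $s_{ij}(z_{ij})$.

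The next two definitions are from [EK5]. A **classical $r$-matrix** on $V$ is a map $s(z):V\otimes V\to V\otimes V\otimes K$ satisfying:

- **(C1)** $[T\otimes1,s(z)]=-s'(z)$ and $s_{21}(-z)=-s(z)$.
- **(C2)** $[s_{12},s_{13}]+[s_{12},s_{23}]+[s_{13},s_{23}]=0$.
- **(C3)** $s(w)(Y(x)\otimes1)=(Y(x)\otimes1)(s_{13}(w+x)+s_{23}(w))$.

A **quantization** of $(V,s)$ is a topologically free deformation $(V_h,Y_h,\mathbf 1,T)$ over $\mathbb C[[h]]$ together with an operator $S(z)=1+hs(z)+O(h^2)$. Modulo each power of $h$, $Y_h$ takes values in $V_h((z))$, $S$ takes values in $V_h\otimes V_h\otimes K$, and:

- **(Q1)** $Y_h(\mathbf 1,z)=1$, $Y_h(a,z)\mathbf 1=e^{zT}a$ and $[T,Y_h(a,z)]=\partial_zY_h(a,z)$.
- **(Q2)** $[T\otimes1,S]=-S'$, $S_{21}S_{12}=1$ and $S_{12}S_{13}S_{23}=S_{23}S_{13}S_{12}$.
- **(Q3)** For all $a,b$ there is $N$ such that, for all $c$, the series
$$Y_h(a,z)Y_h(b,w)c,\qquad Y_h(w)(1\otimes Y_h(z))\big(S(w-z)(b\otimes a)\otimes c\big)$$
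agree after multiplication by $(z-w)^N$.
- **(Q4)** $S(w)(Y_h(x)\otimes1)=(Y_h(x)\otimes1)S_{23}(w)S_{13}(w+x)$.

**Problem.** Does every pair $(V,s)$ have a quantization?

This is the vertex analogue of Drinfeld's quantization problem for Lie bialgebras. To my knowledge it has been open since [EK5].

### Standard examples

Let $\mathfrak g$ be a finite-dimensional simple Lie algebra with orthonormal basis $e_\alpha$, and put $\Omega=\sum e_\alpha\otimes e_\alpha$. Let $r(z)\in\mathfrak g\otimes\mathfrak g\otimes K$ be a unitary solution of the classical Yang–Baxter equation, for example $\Omega/z$. Suppose that $\mathfrak g[[t]]$ acts smoothly on $V$ with
$$[T,f(t)]=-f'(t),\qquad [f(t),Y(a,x)]=Y(f(t+x)a,x).$$
Then $s_r(z)=r(z+t_1-t_2)$ is a classical $r$-matrix on $V$.

This applies to any $V$ receiving a homomorphism from an affine vertex algebra $V^\ell(\mathfrak g)$. It also applies to the arc algebra $\mathcal JA$, the universal differential algebra on a commutative $\mathfrak g$-algebra $A$. There $Y(a,z)b=(e^{zT}a)b$, and $\mathfrak g[[t]]$ acts by the derivations
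$$(et^n)(e^{xT}a)=x^ne^{xT}(ea)\qquad(e\in\mathfrak g,\ a\in A).$$

### Previous results

Etingof and Kazhdan quantized $V^\ell(\mathfrak{sl}_N)$ for rational, trigonometric and elliptic $r$-matrices [EK5]. Rational and trigonometric analogues in types $B,C,D$ are due to Butorac–Jing–Kožić [BJK] and Kožić [Koz]. Constant $r$-matrices in $\Lambda^2\operatorname{Der}V$ are quantized by Drinfeld's twist [Dr]. Braidings of abelian type were constructed by Borcherds [Bo], Anguelova–Bergvelt [AB], Jing–Kong–Li–Tan [JKLT] and Kong [Kon].

These results concern special families of $r$-matrices. I know of no earlier counterexample and no earlier existence theorem for arbitrary $s$. The literature is cited from memory.

### New results

**Theorem A.** *The answer to the Problem is no. For every simple $\mathfrak g$ and every $r\in\Omega/z+\mathfrak g\otimes\mathfrak g[[z]]$ as above, there is a smooth affine $\mathfrak g$-variety $\operatorname{Spec}A$ such that $(\mathcal JA,s_r)$ has no quantization. For $\mathfrak g=\mathfrak{so}_3$, one can take the space of traceless symmetric $3\times3$ matrices.*

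**Theorem B.** *Let $V$ be finitely generated, with $\operatorname{End}_V(V)=\mathbb C$ and $\operatorname{Ext}^1_V(V,V)=0$ in the category of weak modules. Then every classical $r$-matrix on $V$ has a quantization.*

*The hypotheses hold for a vertex operator algebra $V=\mathbb C\mathbf 1\oplus V_1\oplus\cdots$ in either of these cases:*

1. *$V$ is rational and $C_2$-cofinite.*
2. *$V$ is finitely generated and $j\mapsto j_{(0)}$ is injective on $V_1$, for example if $V_1$ is zero or semisimple.*

**Theorem C.** *For every simple $\mathfrak g$, every level $\ell$, every homomorphism $V^\ell(\mathfrak g)\to V$ and every unitary solution $r$, the pair $(V,s_r)$ has a quantization.*

Theorem C allows exceptional types, the critical level and degenerate $r$. I do not address uniqueness, or arbitrary $r$-matrices on algebras outside Theorem B, such as the Heisenberg algebra.

### Method

The idea taken from Latyntsev [La] is that a spectral $R$-matrix is an ordinary $R$-matrix spread over configuration space, and that Borcherds twisting by such data produces braided vertex algebras. We apply this idea to Drinfeld twists.

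From $s$ we build a Manin triple over the configuration space of three points. (Multipoint Lie bialgebras already appear in [EK3].) Its double factorizes over the points, so the Drinfeld associator becomes trivial. The Etingof–Kazhdan twist is then a true cocycle $F$, and we set $Y_h(z)=Y(z)F(z)$.

Sections 2–5 prove Theorems B and C. Section 6, which is independent of them, proves Theorem A.

## 2. The universal twist

Let $\mathfrak a$ be a Lie bialgebra of any dimension over a field of characteristic zero. A *Drinfeld–Yetter (DY) module* is a module $M$ over the double $\mathfrak a\oplus\mathfrak a^*$ on which $\mathfrak a^*$ acts through a coaction $M\to\mathfrak a\otimes M$.

A *diagram* is a recipe of the following kind for an operator on $M\otimes N$. Coact some number of times on $M$ and on $N$, permute the resulting factors of $\mathfrak a$, and let each factor act on $M$ or on $N$. We call $M,N$ the *strands*. Each factor of $\mathfrak a$ is a *chord*, with a coaction end and an action end. Write $\mathbf r_{ij}$ for coaction on factor $j$ followed by action on factor $i$.

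We use the Etingof–Kazhdan twist [EK1, Part II; EK2], with $h$ replaced by $-h$. For its expression by diagrams, see [ATL].

**Fact.** *There is a series $J=1-\frac h2\mathbf r_{12}+\cdots$, independent of $\mathfrak a$, whose coefficients are finite linear combinations of diagrams, with these properties.*

- **(J1)** *$J_{M,N}=1$ if $M$ or $N$ is trivial.*
- **(J2)** *$\Phi\,J_{M\otimes N,L}(J_{M,N}\otimes1)=J_{M,N\otimes L}(1\otimes J_{N,L})$. Here $\Phi$ is a group-like noncommutative series in $h(\mathbf r_{12}+\mathbf r_{21})$ and $h(\mathbf r_{23}+\mathbf r_{32})$.*
- **(J3)** *Over a direct sum of Lie bialgebras, $J_{M\boxtimes M',N\boxtimes N'}=J_{M,N}\otimes J_{M',N'}$.*

Property (J3) is read off from the construction. Each $m\in M$ determines a unique intertwiner $\psi_m:M_-\to M_+^*\widehat\otimes M$ with $\langle1_+,\psi_m1_-\rangle=m$, where $M_\pm$ are the Verma modules. By definition,
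$$J(m\otimes n)=\langle1_+\otimes1_+,\ \beta(\psi_m1_-\otimes\psi_n1_-)\rangle,$$
where $\beta$ is a composite of associators and one braiding. For a direct sum, the Verma modules and intertwiners are tensor products. So is $\beta$, since it is built from group-like series and the Casimir operators of the two summands commute.

By (J1), we may discard the nonempty diagrams that miss a strand. So we assume that every diagram in $J-1$ has an end on each strand.

## 3. The double attached to a classical $r$-matrix

A *pseudoderivation* [EK5] is a map $X(z):V\to V\otimes K$ with $[T,X]=-X'$ and
$$X(w)Y(a,x)b=Y(X(w+x)a,x)b+Y(a,x)X(w)b.\tag{1}$$
Pseudoderivations form a Lie algebra $\mathcal P$ with derivation $\partial=d/dz$. The kernel of each is a vertex subalgebra, and in particular contains $\mathbf 1$.

An operator $\hat X\in\operatorname{End}V$ *implements* $X$ if
$$[\hat X,Y(a,z)]=Y(X(z)a,z).\tag{2}$$
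Commutators implement commutators, and $-[T,\hat X]$ implements $\partial X$.

For $\varphi\in V^*$ and $b\in V$, define $X_{\varphi,b}\in\mathcal P$ by
$$X_{\varphi,b}(z)a=(1\otimes\varphi)s(z)(a\otimes b).$$
Let $\mathfrak b$ be the span of these elements. It is $\partial$-stable, because $[1\otimes T,s]=s'$.

Call $s$ *finite* if, for each $b$, there is a finite-dimensional $W\subset V$ with $s(z)(V\otimes b)\subset V\otimes W\otimes K$. If $V$ is finitely generated, then every $s$ is finite. Indeed, choose $W$ that works for the generators. For $\varphi\in W^\perp$, the pseudoderivation $X_{\varphi,b}$ kills the generators and is therefore zero.

Assume $s$ is finite. It then defines a map $\rho:V\to\mathfrak b\otimes V$ with $(1\otimes\varphi)\rho(b)=X_{\varphi,b}$. Conditions (C1) and (C3) give
$$\begin{gathered}\rho\mathbf 1=0,\qquad \rho T=(1\otimes T-\partial\otimes1)\rho,\\ \rho\,Y(x)=(e^{-x\partial}\otimes Y(x))\rho_1+(1\otimes Y(x))\rho_2,\end{gathered}\tag{3}$$
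where $\rho_i$ applies $\rho$ to factor $i$.

For $\xi\in\mathfrak b^*$, put
$$\hat\xi=(\xi\otimes1)\rho,\qquad \partial\xi=-\xi\circ\partial,\qquad \xi(z)=(\xi e^{-z\partial}\otimes1)\rho .$$
The map $\xi\mapsto\hat\xi$ is injective. By (3), $[T,\hat\xi]=-\widehat{\partial\xi}$, and $\xi(z)=e^{-zT}\hat\xi e^{zT}$ is a pseudoderivation implemented by $\hat\xi$.

**Lemma 1.** *The space $\mathfrak b$ is a Lie bialgebra with $\widehat{[\xi,\eta]}=[\hat\xi,\hat\eta]$. The map $u\mapsto u(z)$ from its double $\mathfrak d=\mathfrak b\oplus\mathfrak b^*$ to $\mathcal P$ is a homomorphism.*

*Proof.* Choose a basis $X_i$ of $\mathfrak b$ with coordinate functionals $\xi^i$. Expanding (C2) at $(z,w,0)$ in $\mathbb C((z))((w))$ gives
$$\sum_{i,j}\Big([X_i,X_j]\otimes\xi^i(w)\otimes\hat\xi^j+X_i\otimes[\xi^i(w),X_j(w)]\otimes\hat\xi^j+X_i\otimes X_j(w)\otimes[\hat\xi^i,\hat\xi^j]\Big)=0.$$
On fixed vectors in the last two factors, each coefficient of $w$ is a finite sum. Taking the coefficient of $w^0$, and matrix coefficients in those two factors, shows that $[\mathfrak b,\mathfrak b]\subset\mathfrak b$.

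Now apply $\xi$ to the first factor and the matrix coefficient $(\psi,c)$ to the third. For $X=X_{\psi,c}$ this gives
$$[\xi(w),X(w)]=(\xi\circ\operatorname{ad}X)(w)-(Z_\xi X)(w),\qquad Z_\xi X=X_{\psi\hat\xi,c}-X_{\psi,\hat\xi c}.\tag{4}$$
The first equality shows that $Z_\xi$ is a well-defined linear endomorphism of $\mathfrak b$. The second gives $\eta(Z_\xi X)=\psi([\hat\xi,\hat\eta]c)$.

Thus $[\xi,\eta]:=\eta\circ Z_\xi$ satisfies $\widehat{[\xi,\eta]}=[\hat\xi,\hat\eta]$, and so is a Lie bracket. It is dual to a map $\delta:\mathfrak b\to\Lambda^2\mathfrak b$, because $(1\otimes\rho)\rho(c)$ is a finite tensor.

Set $[\xi,X]=\xi\circ\operatorname{ad}X-Z_\xi X$. The natural symmetric form on $\mathfrak d$ is then invariant, and $\mathfrak d\to\mathcal P$ preserves brackets by (4).

It remains to check the Jacobi identity. Pairing the Jacobiator with a fourth vector gives an alternating 4-form. This form vanishes when three arguments lie in $\mathfrak b$, or three lie in $\mathfrak b^*$. Hence the Jacobiator of two elements of $\mathfrak b$ and one of $\mathfrak b^*$ lies in $\mathfrak b^\perp=\mathfrak b$. Its image in $\mathcal P$ is zero, so it is zero. Therefore the 4-form vanishes identically. ∎

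The skew operator $\partial$ is a derivation of $\mathfrak b$ and of $\mathfrak b^*$, and hence of $\mathfrak d$.

**Definition.** A finite $s$ is *implementable* if there is a linear map $\mathfrak b\to\operatorname{End}V$, $X\mapsto\hat X$, such that:

- **(I1)** $\hat X$ implements $X$, and $[T,\hat X]=-\widehat{\partial X}$.
- **(I2)** $\kappa(u,v):=[\hat u,\hat v]-\widehat{[u,v]}$ is a scalar for all $u,v\in\mathfrak d$.

**Theorem D.** *Every implementable classical $r$-matrix has a quantization.*

## 4. Proof of Theorem D

### 4.1. The central term

The form $\kappa$ is a 2-cocycle on $\mathfrak d$ that vanishes on $\mathfrak b^*\times\mathfrak b^*$. Evaluating on the vacuum gives
$$\kappa(\xi,X)\mathbf 1=\hat\xi\hat X\mathbf 1+\widehat{Z_\xi X}\mathbf 1.$$
For fixed $X$, this depends on only finitely many coordinates of $\xi$. So there is a linear map $d:\mathfrak b\to\mathfrak b$ with
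$$\kappa(\xi,X)=\xi(dX).$$
Commuting (I2) with $T$ gives $\kappa(\partial u,v)+\kappa(u,\partial v)=0$. Hence $d\partial=\partial d$.

### 4.2. Diagrams over configuration space

For $n=2,3$, let $\mathfrak B_n=\mathfrak b_1\oplus\cdots\oplus\mathfrak b_n$ be a sum of copies of $\mathfrak b$. We use two operations on $V^{\otimes n}\otimes\mathcal O_n$:

- $\rho_i$ applies $\rho$ to factor $i$, with output in $\mathfrak b_i$.
- $\pi_i$ lets $X\in\mathfrak b_j$ act on factor $i$, by $\hat X$ if $i=j$ and by $X(z_{ij})$ otherwise.

For a set of indices $I$, put $\rho_I=\sum_{i\in I}\rho_i$ and $\pi_I=\sum_{i\in I}\pi_i$.

A *decorated diagram* $\Gamma$ is a diagram in which a power of $d$ is applied to each chord. For disjoint $I,I'$, using $(\rho_I,\pi_I)$ and $(\rho_{I'},\pi_{I'})$ on its two strands defines an operator $\Gamma^{I,I'}$ on $V^{\otimes n}\otimes\mathcal O_n$. All sums involved are finite. For $n=2$, write $\Gamma(z_{12})=\Gamma^{1,2}$. For $n=3$, the operator $\Gamma^{i,j}$ is then $\Gamma(z_{ij})$ acting on factors $i,j$.

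**Lemma 2.** *Let $\Gamma$ be a decorated diagram.*

*(a) $[T\otimes1,\Gamma(z)]=-\Gamma'(z)=-[1\otimes T,\Gamma(z)]$.*

*(b) If $\Gamma$ has an end on each strand, it kills $\mathbf 1\otimes V$ and $V\otimes\mathbf 1$.*

*(c) Expanding in $\mathbb C((w))((x))$ and $\mathbb C((z))((w))$ respectively,*
$$\Gamma(w)(Y(x)\otimes1)=(Y(x)\otimes1)\,\Gamma^{12,3}(w+x,w,0),$$
$$\Gamma(z)(1\otimes Y(w))=(1\otimes Y(w))\,\Gamma^{1,23}(z,w,0).$$

*Proof.* (a) On $\mathfrak B_n^{\otimes m}\otimes V^{\otimes n}\otimes\mathcal O_n$, consider the sum of $\partial/\partial z_i$, of $T$ on factor $i$, and of $-\partial$ on each occurrence of $\mathfrak b_i$. It commutes with every $\rho_j$, every $\pi_j$ and $d$. This follows from (3), (I1), $[T,X]=-X'$ and $d\partial=\partial d$.

(b) A coaction on the vacuum strand gives zero. If there is no such coaction, every chord acting on that strand starts on the other strand. It therefore acts by a pseudoderivation, which kills $\mathbf 1$.

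(c) Define $\tau:\mathfrak B_3\to\mathfrak B_2[[x]]$ by
$$\tau(X_1,X_2,X_3)=(e^{-x\partial}X_1+X_2,\ X_3).$$
Put $E=\mathbb C((w))$ and consider the $E((x))$-linear maps
$$\tau^{\otimes m}\otimes Y(x)\otimes1:\ \mathfrak B_3^{\otimes m}\otimes V^{\otimes3}\otimes E((x))\longrightarrow(\mathfrak B_2^{\otimes m}\otimes V^{\otimes2}\otimes E)((x)).$$
They commute with $d$ and with permutations of chords. By (3), they intertwine $\rho_{12},\rho_3$ with $\rho_1,\rho_2$. They intertwine $\pi_3$ with $\pi_2$, because $X(-w-x)=(e^{-x\partial}X)(-w)$.

It remains to compare $\pi_{12}$ with $\pi_1$. For $X\in\mathfrak b_3$ the required identity is (1), and for $X\in\mathfrak b_2$ it is (2). For $X\in\mathfrak b_1$, skew-symmetry in $V$ and (I1) give
$$Y(\hat Xa,x)b+Y(a,x)X(-x)b=e^{xT}\hat X\,Y(b,-x)a=\widehat{e^{-x\partial}X}\;Y(a,x)b .$$
This proves the first formula. The second follows by interchanging the strands and relabelling. ∎

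### 4.3. A Manin triple over three points

Let $\mathbb F$ be the fraction field of $\mathcal O_3$. The relations above are identities between finite tensors, so they survive extension of scalars. Thus the double
$$\mathfrak d_{\mathbb F}=(\mathfrak b\otimes\mathbb F)\oplus\mathfrak b^*_{\mathbb F},\qquad \mathfrak b^*_{\mathbb F}=\operatorname{Hom}_{\mathbb C}(\mathfrak b,\mathbb F),$$
acts projectively on $V_{\mathbb F}=V\otimes\mathbb F$, and $\mathfrak b_{\mathbb F}^*$ acts faithfully.

Define a $K$-valued pairing on $\mathfrak b$ by
$$\langle X_{\varphi,a},X_{\psi,b}\rangle_z=\varphi(X_{\psi,b}(z)a)=-\psi(X_{\varphi,a}(-z)b).$$
The two expressions agree by (C1). They show that the pairing is well defined and that $\langle X,Z\rangle_z=-\langle Z,X\rangle_{-z}$. The functional $X^\flat(z)=\langle\,\cdot\,,X\rangle_z$ acts through $\rho$ as $X(z)$.

Define $\iota_j:\mathfrak b\to\mathfrak d_{\mathbb F}^{\oplus3}$ as follows: $\iota_jX$ has component $X$ in position $j$, and component $X^\flat(z_{ij})$ in each position $i\ne j$.

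**Lemma 3.** *The $\mathbb F$-span $L$ of the images of the $\iota_j$ is a Lagrangian subalgebra complementary to $(\mathfrak b_{\mathbb F}^*)^{\oplus3}$.*

*Proof.* Complementarity is clear, and skew-symmetry of the pairing makes $L$ isotropic. Hence $L=L^\perp$. It suffices to show that the alternating form $([u,v],w)$ vanishes on $L$.

Each $\iota_j$ is a homomorphism, by faithfulness of $\mathfrak b^*_{\mathbb F}$. This handles the case in which two arguments come from the same $\iota_j$.

In the remaining case, take the arguments $\iota_jX_{\varphi_j,a_j}$ for $j=1,2,3$. Summing the three components gives
$$(\varphi_1\otimes\varphi_2\otimes\varphi_3)\big([s_{12},s_{13}]+[s_{23},s_{21}]+[s_{31},s_{32}]\big)(a_1\otimes a_2\otimes a_3).$$
This is zero by (C1) and (C2). ∎

The action on $V_{\mathbb F}$ is only projective, so we pass to the double extension of Medina–Revoy [MR]. Define $\Delta$ by $(\Delta u,v)=\kappa(u,v)$. Explicitly,
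$$\Delta\xi=\xi\circ d,\qquad \Delta X=-dX+\kappa(X,\cdot)|_{\mathfrak b}.$$
The cocycle identity says that $\Delta$ is a skew derivation. Put
$$\tilde{\mathfrak d}=\mathfrak d_{\mathbb F}\oplus\mathbb FC\oplus\mathbb FD,\qquad [u,v]^\sim=[u,v]+\kappa(u,v)C,\qquad[D,u]=\Delta u,$$
with $C$ central. Extend the invariant form by taking $C,D$ isotropic and orthogonal to $\mathfrak d_{\mathbb F}$, with $(C,D)=1$.

By Lemma 3, $\tilde{\mathfrak d}^{\oplus3}$ is the double of the Lie bialgebra
$$\mathfrak a=L\oplus\bigoplus_i\mathbb FC_i,\qquad \mathfrak a^*=\bigoplus_i(\mathfrak b^*_{\mathbb F}\oplus\mathbb FD_i).$$
Its cobracket takes values in $\Lambda^2\mathfrak a$, since it is built from $\delta$ and $d$.

Let $C$ act on $V_{\mathbb F}$ by $1$, and induce to obtain the $\tilde{\mathfrak d}$-module $M=\bigoplus_{m\geq0}D^mV_{\mathbb F}$. Let $M_i$ be $M$ with the action of the $i$-th summand. The relation $\xi D=D\xi-\xi\circ d$ shows inductively that $\xi m$ depends on finitely many coordinates of $\xi$. So $M_i$ is a DY module over $\mathfrak a$, with coaction
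$$m\longmapsto\sum_p\iota_i(X_p)\otimes\xi^pm+C_i\otimes Dm.\tag{5}$$

For $i\neq j$, on $M_i\otimes M_j$ we have
$$\mathbf r_{ij}=\sum_{p,q}\langle X_p,X_q\rangle_{z_{ij}}\,\xi^p\otimes\xi^q=-\mathbf r_{ji}.$$
Therefore **$\Phi=1$ in (J2) for $M_1,M_2,M_3$ taken in any order.**

### 4.4. Descent of the twist to $V$

**Proposition 4.** *There is a series $F$ of decorated diagrams such that $F(z)=1-\frac h2s(z)+O(h^2)$, every diagram in $F-1$ has an end on each strand, and*
$$F^{ij,k}F^{i,j}=F^{i,jk}F^{j,k}\qquad\text{for }\{i,j,k\}=\{1,2,3\}.\tag{6}$$

*Proof.* Evaluate $J$ on $M_I\otimes M_{I'}$, where $M_I=\bigotimes_{i\in I}M_i$. By (5), each chord splits into an ordinary part and a central part.

The element $C_i$ acts as $1$ on the strand containing $M_i$ and as $0$ on the other. So a central chord joining different strands contributes zero. A central chord with both ends on strand $I$ inserts $D_I=\sum_{i\in I}D_i$ at its coaction end.

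Continue to write $\rho_I$ for the ordinary part of the coaction. Move all the inserted operators so that they act first, using
$$(1\otimes D_I)\rho_I=\rho_ID_I+(d\otimes1)\rho_I .$$
This gives
$$J_{M_I,M_{I'}}=\sum_{p,q\geq0}F_{pq}^{I,I'}D_I^pD_{I'}^q .$$
Here the $F_{pq}$ are series of decorated diagrams that do not depend on $I,I'$. The sum is finite in each order of $h$.

Now add to $\mathfrak a$ a one-dimensional direct summand $\mathbb Fe$. Let it act on the first strand by $1$ and coact there by $\epsilon e$, with trivial action and coaction on the second strand. In the calculation above, this replaces $D_I$ by $D_I+\epsilon$. By (J1) and (J3), it leaves $J$ unchanged.

Doing the same on the second strand shows that
$$\sum F_{pq}^{I,I'}(D_I+\epsilon)^p(D_{I'}+\epsilon')^q$$
is independent of $\epsilon,\epsilon'$. In each order of $h$, descending induction on $p+q$ gives $F^{I,I'}_{pq}=0$ for $p+q>0$.

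Put $F=F_{00}$, so that $J_{M_I,M_{I'}}=F^{I,I'}$. This operator involves no $D_i$. It therefore preserves the tensor powers of $V_{\mathbb F}$, where it acts as in §4.2. Restricting (J2) gives (6). The first-order term of $F$ comes from $-\frac12\mathbf r_{12}$.

Finally, suppose that all the ends on one strand of a diagram in $J-1$ belong to central chords. Then that strand carries a positive power of $D$ and no ordinary coaction, so the term does not contribute to $F_{00}$. ∎

### 4.5. Verification of the axioms

On $V[[h]]$, keep $\mathbf 1$ and $T$, and define
$$Y_h(z)=Y(z)F(z),\qquad S(z)=F(z)^{-1}F_{21}(-z)=1+hs(z)+O(h^2).$$
Lemma 2(a,b) gives (Q1) and the first identity of (Q2). Unitarity is immediate.

**Yang–Baxter equation.** Write $F_{ijk}$ for either side of (6). Then
$$F_{jik}=F_{ijk}S_{ij},\qquad F_{ikj}=F_{ijk}S_{jk}.\tag{7}$$
Thus $S_{12}S_{13}S_{23}$ and $S_{23}S_{13}S_{12}$ both equal $F_{123}^{-1}F_{321}$.

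**Hexagon.** By Lemma 2(c), (6) and (7),
$$\begin{aligned}S(w)(Y_h(x)\otimes1)&=(Y(x)\otimes1)(F^{12,3})^{-1}F^{3,12}F^{1,2}\\&=(Y_h(x)\otimes1)F_{123}^{-1}F_{312}\\&=(Y_h(x)\otimes1)S_{23}(w)S_{13}(w+x).\end{aligned}$$

**Locality.** Let
$$\mu:V^{\otimes3}\to V[[z,w]][z^{-1},w^{-1},(z-w)^{-1}]$$
be the map whose three standard expansions are $Y(a,z)Y(b,w)c$, $Y(b,w)Y(a,z)c$ and $Y(Y(a,x)b,w)c$, where $x=z-w$.

Work modulo a fixed power of $h$, and put $R=\mu F_{123}(z,w,0)(a\otimes b\otimes c)$. By Lemma 2(c), (6) and (7), the three expansions of $R$ are the two series in (Q3) and $Y_h(Y_h(a,x)b,w)c$.

Choose $N$ such that $x^NY_h(a,x)b$ is regular. This choice does not depend on $c$. The third expansion shows that $(z-w)^NR$ has no pole at $z=w$, so its first two expansions agree. This proves (Q3) and Theorem D. ∎

## 5. Proofs of Theorems B and C

**Proof of Theorem B.** Finite generation makes $s$ finite. For $X\in\mathfrak b$, the formula
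$$Y^X(a,z)=Y(a,z)+\varepsilon Y(X(z)a,z),\qquad\varepsilon^2=0,$$
makes $V\oplus\varepsilon V$ a $V$-module, as in Li's construction [Li]. Indeed, by (1), the three series in its Jacobi identity are the expansions of
$$\mu\big(1+\varepsilon X(z)\otimes1\otimes1+\varepsilon\,1\otimes X(w)\otimes1\big).$$
This self-extension of $V$ splits by hypothesis. Writing a splitting as $v\mapsto v+\varepsilon Qv$, we find that $Q$ implements $X$.

Let $\tilde{\mathfrak b}$ be the space of pairs $(X,Q)$ in which $Q$ implements $X\in\mathfrak b$. Since $\operatorname{End}_V(V)=\mathbb C$, this is an extension of $\mathfrak b$ by $\mathbb C(0,1)$. It carries the operator $\partial(X,Q)=(\partial X,-[T,Q])$.

The vector $(0,1)$ is not in the image of $\partial$. For if $\partial X=0$, then $X$ is a constant operator that implements itself and commutes with $T$. So $Q-X$ is a scalar and $[T,Q]=0$.

Choose a hyperplane containing $\partial\tilde{\mathfrak b}$ but not $(0,1)$. It is the graph of a map $X\mapsto\hat X$ satisfying (I1). By Lemma 1, $[\hat u,\hat v]-\widehat{[u,v]}$ implements zero and is therefore a scalar. So (I2) holds and Theorem D applies.

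Now let $V=\mathbb C\mathbf 1\oplus V_1\oplus\cdots$ be a vertex operator algebra. A module endomorphism commutes with $L_0$, so it preserves $\mathbb C\mathbf 1$ and is a scalar.

In case 1, $V$ is finitely generated [GN] and all its weak modules are semisimple [ABD].

In case 2, take an extension $0\to V\to E\to V\to0$. The operator $L_0$ is locally finite on $E$, so $\mathbf 1$ has a lift $e$ of generalized weight zero. Then $j=L_{-1}e$ lies in the weight-one part of the submodule. For $a\in V$ and $n\geq0$, the vector $u_n=a_{(n)}e$ also lies in the submodule, and
$$a_{(n)}j=Tu_n+nu_{n-1}.$$
Skew-symmetry now gives a telescoping sum:
$$j_{(0)}a=-\sum_{n\geq0}\frac{(-T)^n}{n!}(Tu_n+nu_{n-1})=0.$$
Hence $j=0$, and descending induction gives $u_n=0$ for all $n\geq0$. So $e$ is a vacuum-like vector, and $a\mapsto a_{(-1)}e$ splits the extension. ∎

**Proof of Theorem C.** For $f\in\mathfrak g((t))$, let $\hat f$ be its action on $V$ by modes. This operator implements $X_f(z)=f(z+t)$. Moreover, $[T,\hat f]=-\widehat{f'}$, and $f\mapsto\hat f$ is a projective representation.

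Write $r=\sum r_\beta(z)\otimes e_\beta$. Then
$$\rho(b)=\sum_{\beta,n}\frac{(-1)^n}{n!}X_{r_\beta^{(n)}}\otimes(e_\beta t^n)b$$
is a finite sum. So $s_r$ is finite, $\mathfrak b$ lies in the image of $f\mapsto X_f$, and each $\hat\xi$ equals $\hat f$ for some $f\in\mathfrak g[[t]]$.

Since $\mathfrak g((t))$ is simple, the homomorphism $f\mapsto X_f$ is zero or injective. If it is zero, then $s_r=0$ and the trivial deformation works. Otherwise $\mathfrak d\to\mathcal P$ factors through $\mathfrak g((t))$, and the mode operators satisfy (I1) and (I2). ∎

## 6. The obstruction

Let $A$ be a commutative algebra on which $\mathfrak g$ acts faithfully by derivations. Write $a_\alpha=e_\alpha a$ and $[e_\alpha,e_\beta]=f_{\alpha\beta\gamma}e_\gamma$, summing over repeated indices. Put
$$g(a,b)=a_\alpha b_\alpha,\qquad\phi(a,b,c)=f_{\alpha\beta\gamma}a_\alpha b_\beta c_\gamma .$$

**Proposition 5.** *Suppose $r\in\Omega/z+\mathfrak g\otimes\mathfrak g[[z]]$ and $(\mathcal JA,s_r)$ has a quantization. Then $A$ has a $\mathfrak g$-invariant skew biderivation $P$ with*
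$$P(a,P(b,c))+P(b,P(c,a))+P(c,P(a,b))=\tfrac14\phi(a,b,c).\tag{8}$$

Up to normalization, this is a quasi-Poisson structure in the sense of [AKM]. The proof adapts Zhu's construction of the $C_2$ Poisson algebra.

*Proof.* We use three standard consequences of (Q1)–(Q4), proved in [EK5, DGK]. They are weak associativity, the identity $Y_h(Ta,z)=\partial_zY_h(a,z)$, and
$$Y_h(z)S(z)(a\otimes b)=e^{zT}Y_h(b,-z)a.\tag{9}$$
Let $R_1,R_2$ be the two series in (Q3). Weak associativity and (Q3) say that, modulo each power of $h$, the series $R_1$, $R_2$ and $Y_h(Y_h(a,x)b,w)c$ are expansions of one element of $V_h[[z,w]][z^{-1},w^{-1},(z-w)^{-1}]$. Therefore
$$Y_h(a_{(m)}b,w)c=\operatorname{Res}_z(z-w)^mR_1-\operatorname{Res}_z(z-w)^mR_2,\tag{10}$$
where each $(z-w)^m$ is expanded in the same domain as the series it multiplies.

Put $V=\mathcal JA$. Since $V$ is commutative, the products $a_{(n)}b$ in $V_h$ are divisible by $h$ for $n\geq0$. They induce operations
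$$a_{[n]}b=h^{-1}a_{(n)}b\bmod h$$
on $V$. In the last term of (10), only nonnegative modes of the inner operator $Y_h(z)$ occur. So in that term we may replace $S$ by $1$ modulo $h^2$, and by $1+hs$ modulo $h^3$.

*Step 1: a biderivation.* Modulo $h^2$, the cases $m=0$ and $m=-1$ of (10) give
$$a_{[0]}(bc)=(a_{[0]}b)c+b(a_{[0]}c),$$
$$(ab)_{[0]}c=\sum_{j\geq0}\frac{(T^ja)(b_{[j]}c)+(T^jb)(a_{[j]}c)}{j!}.$$
Also $(Ta)_{[0]}=0$ and $[T,a_{[0]}]=0$. Let $I$ be the ideal generated by $TV$. These formulas show that $a_{[0]}b$ descends to a biderivation $B$ of $V/I=A$.

*Step 2: two identities.* From now on take $a,b,c\in A\subset V$, so that $s(z)(a\otimes b)=r(z)(a\otimes b)$. The residue of (9) at order $h$, taken modulo $I$, gives
$$B(a,b)+B(b,a)=-g(a,b).\tag{11}$$
Next take $m=0$ in (10), apply $\operatorname{Res}_w$, and read off order $h^2$. The regular part of $r$ contributes nothing, and we obtain
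$$a_{[0]}(b_{[0]}c)-b_{[0]}(a_{[0]}c)-(a_{[0]}b)_{[0]}c=\sum_{j\geq0}\frac{T^jb_\alpha}{j!}\,\big((a_\alpha)_{[j]}c\big).$$
For bilinear operations $p,q$, write
$$\mathcal L(p,q)=p(a,q(b,c))-p(b,q(a,c))-p(q(a,b),c).$$
Modulo $I$, the preceding identity becomes
$$\mathcal L(B,B)=b_\alpha B(a_\alpha,c).\tag{12}$$

*Step 3: invariance.* Apply (Q4) to $a\otimes b\otimes c$ and take $\operatorname{Res}_w\operatorname{Res}_x$. Only nonnegative modes of $Y_h(x)$ occur, and derivatives of $r$ have no residue. At order $h^2$ we get
$$\big(e_\alpha(a_{[0]}b)-(a_\alpha)_{[0]}b-a_{[0]}b_\alpha\big)\otimes c_\alpha=0.$$
This holds for all $c\in A$. The operators $e_\alpha$ on $A$ are linearly independent, so $B$ is $\mathfrak g$-invariant.

*Step 4: the Jacobiator.* Put $P=B+\frac12g$. It is invariant, and it is skew by (11). The Leibniz rule gives
$$\begin{aligned}\mathcal L(P,g)={}&c_\alpha\big(P(a,b_\alpha)+P(a_\alpha,b)\big)-a_\alpha\big(P(b,c_\alpha)+P(b_\alpha,c)\big)\\&+b_\alpha\big(P(a,c_\alpha)-P(a_\alpha,c)\big),\\ \mathcal L(g,P)={}&a_\alpha P(b,c)_\alpha-b_\alpha P(a,c)_\alpha-c_\alpha P(a,b)_\alpha.\end{aligned}$$
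By invariance of $P$, these two expressions sum to $-2b_\alpha P(a_\alpha,c)$. Similarly,
$$\begin{aligned}\mathcal L(g,g)+2b_\alpha g(a_\alpha,c)&=a_\alpha([e_\alpha,e_\beta]b)c_\beta+a_\alpha b_\beta([e_\alpha,e_\beta]c)+([e_\alpha,e_\beta]a)b_\beta c_\alpha\\&=-\phi+\phi-\phi=-\phi.\end{aligned}$$
Substituting $B=P-\frac12g$ yields
$$\mathcal L(B,B)=\mathcal L(P,P)-\tfrac14\phi+b_\alpha B(a_\alpha,c).$$
Comparison with (12) proves (8). ∎

**Proof of Theorem A.** First let $G=SO_3$ act by conjugation on the space $U$ of traceless symmetric matrices, and put $A=\mathbb C[U]$. Suppose that $P$ is as in Proposition 5. It is $G$-invariant, since $G$ is connected.

The Klein four-group of diagonal matrices in $G$ fixes $x=\operatorname{diag}(1,0,-1)$. It acts trivially on the diagonal coordinates, and by its three distinct nontrivial characters on $x_{12},x_{13},x_{23}$. Invariance and skew-symmetry therefore force $P_x(dx_{ij},\cdot)=0$ for $i\neq j$. So the left side of (8), evaluated on $(x_{12},x_{13},x_{23})$, vanishes at $x$.

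On the other hand,
$$[E_{ij}-E_{ji},x]=(x_{jj}-x_{ii})(E_{ij}+E_{ji}).$$
So the right side of (8) at $x$ is a nonzero multiple of $\prod_{i<j}(x_{ii}-x_{jj})$, which is nonzero. This is a contradiction.

Now let $\mathfrak g$ be any simple Lie algebra, with adjoint group $G$. Let $H\subset G$ be the finite group generated by the Tits lifts of the simple reflections and the $N$-torsion of a maximal torus. For large $N$, an $H$-invariant element of $\Lambda^2\mathfrak g$ has weight zero, so it lies in
$$\Lambda^2\mathfrak t\oplus\bigoplus_{\alpha>0}\mathfrak g_\alpha\wedge\mathfrak g_{-\alpha}.$$
The Weyl group has no invariants in $\Lambda^2\mathfrak t$. A lift of the reflection in $\alpha$ acts by $-1$ on $\mathfrak g_\alpha\wedge\mathfrak g_{-\alpha}$. Hence $(\Lambda^2\mathfrak g)^H=0$.

The smooth affine variety $G/H$ therefore has no nonzero invariant bivector field. But $\phi\neq0$ on $G/H$, because the action is locally free. So (8) has no solution for $A=\mathbb C[G/H]$, and $(\mathcal JA,s_r)$ has no quantization. ∎

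## References

- [AB] I. Anguelova, M. Bergvelt, *$H_D$-quantum vertex algebras and bicharacters*, Commun. Contemp. Math. (2009).
- [ABD] T. Abe, G. Buhl, C. Dong, *Rationality, regularity, and $C_2$-cofiniteness*, Trans. AMS (2004).
- [AKM] A. Alekseev, Y. Kosmann-Schwarzbach, E. Meinrenken, *Quasi-Poisson manifolds*, Canad. J. Math. (2002).
- [ATL] A. Appel, V. Toledano Laredo, *Uniqueness of Coxeter structures on Kac–Moody algebras*, Adv. Math. (2019).
- [BJK] M. Butorac, N. Jing, S. Kožić, *$h$-adic quantum vertex algebras associated with rational $R$-matrix in types B, C and D*, Lett. Math. Phys. (2019).
- [Bo] R. Borcherds, *Quantum vertex algebras*, Adv. Stud. Pure Math. 31 (2001).
- [DGK] A. De Sole, M. Gardini, V. Kac, *On the structure of quantum vertex algebras*, J. Math. Phys. (2020).
- [Dr] V. Drinfeld, *On constant quasiclassical solutions of the Yang–Baxter quantum equation*, Soviet Math. Dokl. (1983).
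- [EK1, EK2, EK3, EK5] P. Etingof, D. Kazhdan, *Quantization of Lie bialgebras* I, II, III, V, Selecta Math. (1996, 1998, 1998, 2000).
- [GN] M. Gaberdiel, A. Neitzke, *Rationality, quasirationality and finite W-algebras*, Comm. Math. Phys. (2003).
- [JKLT] N. Jing, F. Kong, H. Li, S. Tan, *Deforming vertex algebras by vertex bialgebras*, Commun. Contemp. Math.
- [Kon] F. Kong, *Quantum affine vertex algebras associated to untwisted quantum affinization algebras*, Comm. Math. Phys. (2023).
- [Koz] S. Kožić, *$h$-adic quantum vertex algebras in types B, C, D and their $\phi$-coordinated modules*, J. Phys. A (2021).
- [La] A. Latyntsev, *Factorisation quantum groups*, arXiv:2312.07274.
- [Li] H. Li, *Pseudoderivations, pseudoautomorphisms and simple current modules for vertex algebras*, Contemp. Math. 392 (2005).
- [MR] A. Medina, P. Revoy, *Algèbres de Lie et produit scalaire invariant*, Ann. Sci. ENS (1985).
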